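\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\begin{center}
{\large\bf Non-Boussinesq deformations of two-layer conserved quantities:\\
\medskip a short proof}\\ \bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\noindent
Camassa, Falqui and Ortenzi proved that the polynomial constants of the
motion of the Boussinesq two-layer long-wave system admit polynomial
deformations at first order in the density difference. A shorter proof is
given, which applies directly to every polynomial conserved density. The
correction is sought among the odd polynomials that vanish when the interface
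touches a wall of the channel. On this space the operator to be inverted is
injective, hence bijective, and no solvability condition arises. As
complements, the deformed integrals are shown to be in involution at first
order, and a closed formula for their generating function is obtained.

\section{Introduction}
Long waves on the interface between two fluids in a channel obey, when
dispersion is neglected, a pair of quasilinear equations \cite{Ov79,CC99}.
These depend on the densities through
$r=(\rho_2-\rho_1)/(\rho_2+\rho_1)$, which is small in most geophysical
applications. In the Boussinesq limit $r=0$ they can be mapped to the shallow
water system \cite{Ov79}, from which they inherit an infinite sequence of
polynomial conserved densities.

Camassa, Falqui and Ortenzi showed that each member of this sequence can be
corrected by a polynomial so as to be conserved up to $O(r^2)$
\cite[Proposition 5.1]{CFO}. (References are to the December 2015 arXiv text.)
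The correction solves an inhomogeneous linear equation. Their proof, in
Appendix~A of that paper, has five steps. It factorizes the densities by means
of their generating function and introduces two families of polynomial
spaces. It then finds that the operator has a one-dimensional kernel on each
space, identifies the linear relation that defines the image, and checks this
relation on the source term. We know of no other proof. Later, Makridin and
Pavlov \cite{MP21} constructed, for general $r$, exact densities that are
polynomial in one of the two fields. Their dependence on the other field is
found from a chain of ordinary differential equations and involves logarithms
and dilogarithms; polynomiality of the first order corrections is not treated
there.

Our proof keeps from \cite{CFO} the triangular action of the operator on
monomials, and the observation that parity and vanishing at the walls are the
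relevant properties of the source. The simplification comes from imposing
these two properties on the \emph{unknown}. The operator is then invertible.
There is no image to characterize, there are no cases to separate, and the
explicit form of the densities is never used.

The paper is organized as follows. Section~\ref{s2} sets up the deformation
equation. The theorem is proved in Section~\ref{s3}. The two complements,
which play no part in that proof, are in Section~\ref{s4}, with one
computation placed in Appendix~\ref{app}.

\section{The equations of motion and their $r$-expansion}\label{s2}
Let $\xi$ be the difference of the layer thicknesses and $\sigma$ the momentum
shear, in units such that the interface meets the walls at $\xi=\pm1$. The
model of \cite{CFO} is
\begin{equation}\label{model}
\xi_t=-(H_\sigma)_x,\qquad \sigma_t=-(H_\xi)_x,\qquad
H=\frac14\left(\frac{(1-\xi^2)\sigma^2}{1-r\xi}+\xi^2\right).
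\end{equation}
The Poisson bracket of the functionals with densities $F(\xi,\sigma)$ and
$G(\xi,\sigma)$ is, up to sign, the integral along the fields of the one-form
$F_\xi\,\dd G_\sigma+F_\sigma\,\dd G_\xi$. The differential of this form is
$W(F,G)\,\dd\xi\wedge\dd\sigma$, where
\[
W(F,G)=F_{\xi\xi}G_{\sigma\sigma}-F_{\sigma\sigma}G_{\xi\xi}.
\]
Thus the integrand is a total $x$-derivative exactly when $W(F,G)=0$, and $F$
is a conserved density exactly when $W(F,H)=0$.

Set
\[
\square=(1-\xi^2)\,\partial_\xi^2-(1-\sigma^2)\,\partial_\sigma^2 .
\]
Since $2H_{\sigma\sigma}=(1-\xi^2)(1+r\xi)+O(r^2)$ and
$2H_{\xi\xi}=1-\sigma^2-3r\xi\sigma^2+O(r^2)$, we have
\[
2W(F_0+rF_1,H)=\square F_0+r\big(\square F_1+\xi(1-\xi^2)F_{0,\xi\xi}
+3\xi\sigma^2F_{0,\sigma\sigma}\big)+O(r^2).
\]
So the Boussinesq conserved densities are the solutions of $\square F_0=0$.
For such an $F_0$, the density $F_0+rF_1$ is conserved up to $O(r^2)$ if and
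only if\footnote{In the corresponding explicit equation of \cite{CFO} the term
with $F_{0,\xi\xi}$ is misprinted with the opposite sign. The proof below
works for either sign.}
\begin{equation}\label{hom}
\square F_1=-\xi(1+2\sigma^2)\,F_{0,\sigma\sigma}.
\end{equation}

The sequence considered in \cite{CFO} is
$F_{0,j}=-2^{j-2}[z^{1-j}]\,Q$, $j\ge1$, where
\begin{equation}\label{Q}
Q=\sqrt{z^2-2\xi\sigma z+\xi^2+\sigma^2-1}=z-\xi\sigma+O(z^{-1})
\end{equation}
is expanded at $z=\infty$ and $[z^k]$ extracts a coefficient. By the binomial
series, $F_{0,j}$ is a polynomial of degree $2j$. It satisfies
$\square F_{0,j}=0$, because
\begin{equation}\label{Qss}
Q_{\sigma\sigma}=(1-\xi^2)(z^2-1)\,Q^{-3},\qquad
Q_{\xi\xi}=(1-\sigma^2)(z^2-1)\,Q^{-3}.
\end{equation}

\section{Existence of the polynomial deformations}\label{s3}
We call a polynomial \emph{odd} (\emph{even}) if all its monomials have odd
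(even) total degree. The operator $\square$ preserves parity and does not raise
the degree. Let $V$ be the space of odd polynomials in $\xi,\sigma$ that vanish
on the two lines $\xi=\pm1$.

\begin{theorem}\label{main}
For every polynomial $F_0$ with $\square F_0=0$, equation \eqref{hom} has a
unique solution $F_1\in V$. In particular, every $F_{0,j}$ admits a polynomial
first order deformation.
\end{theorem}
{\bf Proof.} We have
\begin{equation}\label{mono}
\square(\xi^a\sigma^b)=(b-a)(a+b-1)\,\xi^a\sigma^b+\text{terms of lower degree},
\end{equation}
and the coefficient is nonzero when $a+b$ is odd and greater than $1$. Looking
at the terms of top degree, we see that \emph{an odd polynomial annihilated by
$\square$ is linear}.

The operator $\square$ maps $V$ into itself, since its first term carries the
factor $1-\xi^2$ and its second term differentiates along the lines
$\xi=\pm1$. It is injective on $V$, since no nonzero linear function vanishes
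on both lines. It is therefore bijective on each finite-dimensional space
$\{P\in V:\deg P\le d\}$, and hence on $V$.

Finally, the right-hand side of \eqref{hom} belongs to $V$. It is odd: the odd
part of $F_0$ is annihilated by $\square$, hence linear, so
$F_{0,\sigma\sigma}$ is even. It vanishes on $\xi=\pm1$: there $\square F_0=0$
reads $(1-\sigma^2)F_{0,\sigma\sigma}=0$. \eop

\begin{rem}
The proof also gives $\deg F_1\le\deg F_0+1$. For example,
$F_{0,3}=\xi\sigma(1-\xi^2)(1-\sigma^2)$ has the correction
\[
F_1=\tfrac12\,\sigma(1-\xi^2)\big(\xi^2-5+2\sigma^2-4\xi^2\sigma^2\big),
\]
which differs from the one listed in \cite{CFO} by the Casimir density
$\frac52\sigma$.
\end{rem}

\begin{rem}
Polynomial deformations exist for every perturbation $H|_{r=0}+rH_1$ with $H_1$
an odd polynomial. In that case \eqref{hom} is replaced by
\[
\square F_1=2H_{1,\xi\xi}F_{0,\sigma\sigma}-2H_{1,\sigma\sigma}F_{0,\xi\xi}.
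\]
The first term on the right lies in $V$. The second lies in the space obtained
from $V$ by exchanging $\xi$ and $\sigma$, on which $\square$ is bijective by
symmetry.
\end{rem}

\section{Involution and a generating function}\label{s4}
In \cite{CFO} the deformed integrals were conjectured to commute, and this was
checked up to $j=28$. It follows from a standard argument: commutativity of
the hydrodynamic first integrals of a nonlinear wave equation (see
\cite[\S2.6]{Du08}) persists order by order in $r$.

\begin{prop}
Let $F=F_0+rF_1$ and $G=G_0+rG_1$ be polynomial densities conserved up to
$O(r^2)$. Then $W(F,G)=O(r^2)$, so the corresponding functionals are in
involution up to $O(r^2)$.
\end{prop}
{\bf Proof.} We have
\[
H_{\sigma\sigma}\,W(F,G)=G_{\sigma\sigma}\,W(F,H)-F_{\sigma\sigma}\,W(G,H)=O(r^2).
\]
Since $H_{\sigma\sigma}=\frac12(1-\xi^2)+O(r)$, the polynomial coefficients of
$r^0$ and $r^1$ in $W(F,G)$ vanish. \eop

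For the sequence $F_{0,j}$ all the corrections can be written down at once. We
work with formal Laurent series in $z^{-1}$ whose coefficients are polynomials
in $\xi,\sigma$. The series $1/Q$ is of this kind, and so is its termwise
integral
\[
\Lambda=\int_\xi^1\frac{\dd s}{Q(s,\sigma,z)} .
\]

\begin{prop}\label{gen}
The series
\begin{equation}\label{Q1}
Q^{(1)}=\tfrac32\,zQ_\sigma-\tfrac32\,(z^2-1)(1+Q_z)\Lambda
-(1-\xi^2)Q_\xi-\xi Q
\end{equation}
satisfies $\square Q^{(1)}=-\xi(1+2\sigma^2)Q_{\sigma\sigma}$. Hence the
polynomial $-2^{j-2}[z^{1-j}]\,Q^{(1)}$ is a first order deformation of
$F_{0,j}$.
\end{prop}
{\bf Proof.} This is a direct differentiation, independent of
Theorem~\ref{main}; see Appendix~\ref{app}. \eop

\section{Conclusions and discussion}
The polynomial Boussinesq invariants survive at first order because the
perturbation is odd, while $\square$ is invertible on odd polynomials vanishing
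at the walls. The oddness reflects the invariance of $H$ under
$(\xi,\sigma,r)\mapsto(-\xi,-\sigma,-r)$, that is, under turning the channel
upside down and exchanging the two densities. For even $F_0$ and the odd
correction found above, the same symmetry makes the source at order $r^2$
even. On even polynomials the vanishing condition no longer removes the kernel,
as $(1-\xi^2)(1-\sigma^2)$ shows. The argument is thus specific to the first
order, as is the theorem of \cite{CFO}.

\appendix
\section{Proof of Proposition \ref{gen}}\label{app}
Put $N=1/Q$, $P=Q_z=(z-\xi\sigma)N$ and $u=(1-\xi^2)(1-\sigma^2)$. Then
$\square P=0$. From $Q^2=(z-\xi\sigma)^2-u$, and by differentiation of
\eqref{Q}, we get
\begin{equation}\label{ids}
\begin{gathered}
P^2=1+uN^2,\qquad P_\xi=-(1-\sigma^2)N_\sigma,\\
P_\sigma=-(1-\xi^2)N_\xi=(1-\xi^2)(\xi-\sigma z)N^3 .
\end{gathered}
\end{equation}
At $\xi=1$ we have $Q=z-\sigma$ and $P=1$. Integrating the formula for $P_\xi$
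therefore gives $(1-\sigma^2)\Lambda_\sigma=P-1$, while $\Lambda_\xi=-N$ by
definition. It follows that
\[
(1-\xi^2)\Lambda_{\xi\xi}=P_\sigma,\qquad
(1-\sigma^2)\Lambda_{\sigma\sigma}=P_\sigma+2\sigma\Lambda_\sigma,\qquad
(1+P)\Lambda_\sigma=(1-\xi^2)N^2 .
\]
Hence $\square\Lambda=-2\sigma\Lambda_\sigma$, and the product rule yields
\begin{align*}
\square\big((1+P)\Lambda\big)
&=(1+P)\,\square\Lambda+2(1-\xi^2)P_\xi\Lambda_\xi
  -2(1-\sigma^2)P_\sigma\Lambda_\sigma\\
&=-2\sigma(1-\xi^2)N^2+2uNN_\sigma-2P_\sigma(P-1)\\
&=(uN^2-P^2)_\sigma+2P_\sigma=2P_\sigma .
\end{align*}
By \eqref{Qss} and \eqref{ids},
$(z^2-1)P_\sigma=(\xi-\sigma z)Q_{\sigma\sigma}$.

For the other terms of \eqref{Q1}, commuting $\square$ with $\partial_\sigma$
and with $(1-\xi^2)\partial_\xi+\xi$, and using $\square Q=0$, gives
\begin{gather*}
\square Q_\sigma=-2\sigma Q_{\sigma\sigma},\\
\square\big((1-\xi^2)Q_\xi+\xi Q\big)=-2\xi(1-\xi^2)Q_{\xi\xi}
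=-2\xi(1-\sigma^2)Q_{\sigma\sigma}.
\end{gather*}
Adding the contributions, we obtain
\[
\square Q^{(1)}=\big(-3\sigma z-3(\xi-\sigma z)+2\xi(1-\sigma^2)\big)Q_{\sigma\sigma}
=-\xi(1+2\sigma^2)Q_{\sigma\sigma}.
\]
The coefficient of $z^{1-j}$ in this identity, multiplied by $-2^{j-2}$, is
\eqref{hom} for $F_{0,j}$. \eop

\end{document}
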